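\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\init}{^{\mathrm{in}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} #2.}
\DeclareMathOperator{\dist}{dist}

\title[3D QG with Ekman pumping in a bounded basin]{Global well-posedness for the 3D quasi-geostrophic system with Ekman pumping in a bounded basin}
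\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional quasi-geostrophic system with Ekman pumping in a bounded cylinder, under the lateral boundary conditions of Novack and Vasseur. For bounded potential vorticity and Lipschitz surface buoyancy of any size, we prove that there is a unique global solution, whose velocity is log-Lipschitz up to the wall and the edges. The proof carries the calibrated decomposition of Stokols and Vasseur over to a Laplacian with a nonlocal boundary condition, and combines it with a two-point comparison argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

The quasi-geostrophic system (QG) describes the slow, large-scale motion of a rotating stratified fluid (see Pedlosky \cite{Pe}). A potential vorticity is transported in the bulk. A buoyancy is transported along the bottom and the top, where it is also damped by Ekman pumping. This paper concerns the system in a basin with vertical walls.

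Let $\Omega\subset\R^2$ be bounded, smooth and simply connected. Let $Q=\Omega\times(0,h)$, with lids at $z_0=0$ and $z_1=h$. The operators $\grad$, $\grad^\perp$ and $\Delta$ act only on the horizontal variable $x\in\Omega$. Fix a smooth positive stratification $\lambda$ on $[0,h]$, Ekman coefficients $\kappa_0,\kappa_1>0$, a constant $\beta\in\R$, and $j\in C^2([0,h])$. The potential vorticity $q$ and the buoyancies $\theta_0,\theta_1$ evolve by
\begin{equation}\label{eq:QG}
\begin{cases}
\del_t q+u\cdot\grad q=0 & \text{in } Q,\\
\del_t\theta_i+u\cdot\grad\theta_i=\kappa_i\Delta\Psi & \text{on }\Omega\times\{z_i\},\quad i=0,1,
\end{cases}
\qquad u=\grad^\perp\Psi,
\end{equation}
where at each time the stream function solves
\begin{equation}\label{eq:elliptic}
\begin{cases}
\Delta\Psi+\del_z(\lambda\del_z\Psi)=q-\beta x_2 & \text{in }Q,\\
\lambda\del_\nu\Psi=\theta_i & \text{on }\Omega\times\{z_i\},\\
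\Psi(\cdot,z)\text{ is constant} & \text{on }\del\Omega,\quad 0<z<h,\\
\int_{\del\Omega}\del_n\Psi(\cdot,z)=j(z), & 0<z<h.
\end{cases}
\end{equation}
The last two lines say that the wall is impermeable and that the circulation at each height is conserved. The value of $\Psi$ on the wall is an unknown. These lateral conditions were derived for the inviscid system by Novack and Vasseur \cite{NV2} (see also McWilliams \cite{Mc}), and the Ekman term is that of \cite{DG,NV1}. We assume
\begin{equation}\label{eq:compat}
\int_Q(q-\beta x_2)=\sum_i\int_\Omega\theta_i+\int_0^hj,\qquad \kappa_0j(0)+\kappa_1j(h)=0.
\end{equation}
The first condition is necessary for \eqref{eq:elliptic} to be solvable. The second is necessary for the first to persist in time.

Let $V$ be the space of $H^1(\Omega)$ functions that are constant on $\del\Omega$. Let $A$ be the self-adjoint operator on $L^2(\Omega)$ given by the form $\int\grad f\cdot\grad g$ on $V$. Thus
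\[
Af=-\Delta f,\qquad D(A)=\Big\{f\in H^2(\Omega)\cap V:\ \int_{\del\Omega}\del_nf=0\Big\}.
\]
Put $P_s=e^{-sA}$ and, for $0\le\sigma<2$,
\[
[f]_\sigma:=\sup_{s>0}s^{1-\sigma/2}\norm{AP_sf}_\infty,\qquad X_\sigma:=\{f\in L^\infty(\Omega):[f]_\sigma<\infty\}.
\]
The space $X_1$ is of Zygmund type. It contains every Lipschitz function that is constant on $\del\Omega$, which is the boundary behavior that \eqref{eq:elliptic} imposes on $\theta_i$.

Our main result is the following. Weak solutions are defined in Section~\ref{sec:LP}.

\begin{theorem}\label{thm:main}
Let $q\init\in L^\infty(Q)$ and $\theta_0\init,\theta_1\init\in X_1$ satisfy \eqref{eq:compat}. Then the following holds for every $T>0$.

The system \eqref{eq:QG}--\eqref{eq:elliptic} has exactly one weak solution with these initial data such that
\[
q\in L^\infty((0,T)\times Q),\qquad \theta_0,\theta_1\in L^\infty(0,T;X_1).
\]
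Moreover, $u(t)$ on $\bar Q$ and $\theta_i(t)$ on $\bar\Omega$ have modulus of continuity $C_Tr\log(e+1/r)$ for $0\le t\le T$, with $C_T$ depending only on $T$, the parameters and the norms of the data.
\end{theorem}

More regular data give a Lipschitz flow, provided that they are compatible with the wall.

\begin{theorem}\label{thm:classical}
Suppose in addition that $\beta=0$, $j=0$, and $\theta_i\init\in X_{1+\alpha}$ for some $\alpha\in(0,1)$. Suppose that $q\init(\cdot,z)$ is constant on $\del\Omega$ and bounded in $C^\alpha(\bar\Omega)$, uniformly in $z$. Then, uniformly for $t\le T$ and $z\in(0,h)$, we have $q(t,\cdot,z)\in C^\alpha(\bar\Omega)$, $\theta_i(t)\in C^{1,\alpha}(\bar\Omega)$ and $\grad u(t,\cdot,z)\in L^\infty(\Omega)$.
\end{theorem}

The system with Ekman pumping was derived by Desjardins and Grenier \cite{DG}, who constructed global weak solutions. Without walls, in the half-space and for smooth data, Novack and Vasseur \cite{NV1} proved global regularity. Their work builds on the theory of the critical surface quasi-geostrophic equation (SQG), due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CaV}. For the inviscid system, global weak solutions were obtained in the half-space by Puel and Vasseur \cite{PV} and in a cylinder in \cite{NV2}. Classical solutions in a cylinder were constructed for short time in \cite{NV3}.

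In the presence of walls, the regularity theory has concentrated on critical SQG with the homogeneous Dirichlet condition, which has no interior vorticity. Constantin and Ignatova \cite{CI} proved interior regularity. Stokols and Vasseur \cite{SV} proved H\"older continuity up to the boundary, and Constantin, Ignatova and Nguyen \cite{CIN} proved global regularity. The lateral conditions of \cite{NV2} are mentioned in \cite{SV} and set aside because of their complexity. We know of no earlier global regularity or uniqueness result for large solutions of \eqref{eq:QG}--\eqref{eq:elliptic}, even when $q=0$. We need both Ekman coefficients to be positive, and we make no claim about the inviscid system.

There are three difficulties. First, the lateral condition is nonlocal. The operator $A$ is the Laplacian on the space obtained by collapsing $\del\Omega$ to a point (see \cite[Chapter 7]{CF}). Area is not a doubling measure on this space, and the boundary condition cannot be removed by a local reflection. Second, as already in \cite{NV1}, the interior forces the surface equation by a distribution that need not be a function. Third, the surface equation is critical, and a bound on $\theta_i$ does not bound $u$.

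Our starting point is the key idea of \cite{SV}. Instead of bounding a Riesz transform in BMO, one cuts the velocity into spectral pieces and bounds each piece in several norms, using heat semigroup estimates and Schauder theory. At each scale, the pieces are then regrouped into a Lipschitz low-pass part and a high-pass remainder. This needs no translation invariance, and we show that it works for $A$. We use the following variant of the calibrated sequences of \cite{SV}. Call a vector field on $\bar\Omega$ \emph{admissible} if it is divergence-free and tangent to $\del\Omega$.

\begin{definition}[Calibrated velocity]\label{def:cal}
An admissible field $u$ is \textbf{calibrated} with constant $B$ above the scale $\delta$ if, for every $r\in[\delta,1]$, it is a sum $u=v+w$ of admissible fields with
\[
\norm{v}_{C^1(\bar\Omega)}\le B/r,\qquad \norm{w}_\infty\le B\big(1+\log(r/\delta)\big).
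\]
\end{definition}

In \cite{SV} the high-pass part is measured in a negative Sobolev norm and enters a De Giorgi iteration. We measure it in $L^\infty$ and lose a logarithm. A two-point maximum principle can afford this loss, as in \cite{KNV,DKSV}. Our version uses a time-dependent barrier, as in Kiselev \cite{Ki}, and like the argument of Silvestre \cite{Si} it does not use the exact form of the jump kernel. In fact we need no pointwise bound on that kernel.

The proof then closes as follows. Suppose that $[\theta]_{3/4}$ reaches the value $\delta^{-3/4}$, with $\delta$ small. Then $u$ is calibrated above the scale $\delta$, with a constant independent of $\delta$. Hence $\theta$ has small oscillation at scales near $\delta$. A commutator estimate controls the smaller scales, and gives a contradiction. The reduction to small oscillation is in the spirit of the ``only small shocks'' criterion of Constantin and Vicol \cite{CoV}.

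Section~\ref{sec:A} treats the operator $A$. In Section~\ref{sec:LP} we decompose the velocity and the Ekman term. Section~\ref{sec:linear} contains two estimates for the linear surface equation, and Section~\ref{sec:osc} proves the decrease in oscillation. In Section~\ref{sec:holder} we bound approximate solutions, and in Section~\ref{sec:proof} we prove the theorems. Two technical lemmas are left to Appendix~\ref{sec:tech}.

\medskip
\textbf{Notation.} We write $\pair{\cdot,\cdot}$ for the pairing of $L^2(\Omega)$ and $\Pi$ for the mean over $\Omega$. The space $C_*$ consists of the continuous functions on $\bar\Omega$ that are constant on $\del\Omega$. For a pair $\theta=(\theta_0,\theta_1)$, a norm means the maximum over the two components. We set $T_v=v\cdot\grad$, and we fix $d\in C^\infty(\bar\Omega)$ with $c\dist(\cdot,\del\Omega)\le d\le\dist(\cdot,\del\Omega)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Omega,h,\lambda,\kappa_i,\beta,j$ and on the exponents in the statement.

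\section{Properties of the Laplacian with the natural boundary condition}\label{sec:A}

The space $V$ contains the constants and is stable under normal contractions. Hence $P_s$ is symmetric, preserves positivity, and satisfies $P_s1=1$. The operator $A$ has compact resolvent, and its kernel consists of the constants.

\begin{proposition}[Bernstein inequalities]\label{prop:bern}
For $s>0$, $P_s$ maps $L^1(\Omega)$ and $V'$ into $C^\infty(\bar\Omega)\cap C_*$, and
\begin{align*}
\norm{\grad P_sf}_p&\le Cs^{-1/2}e^{-cs}\norm f_p, &
\norm{AP_sf}_p&\le Cs^{-1}e^{-cs}\norm f_p\qquad(p=1,\infty),\\
\norm{\grad^2P_sf}_\infty&\le Cs^{-1}e^{-cs}\norm f_\infty .
\end{align*}
Moreover, $P_s$ is a strongly continuous analytic semigroup on $C_*$.
\end{proposition}

\begin{proof}
Elliptic regularity gives $D(A^k)\subset H^{2k}(\Omega)$. By Sobolev embedding and duality, this gives the mapping property and
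\begin{equation}\label{eq:ultra}
\norm{P_s}_{L^1\to L^2}=\norm{P_s}_{L^2\to L^\infty}\le C/s,\qquad s\le1.
\end{equation}
For $s\ge1$ the estimates follow from the spectral gap. Assume from now on that $s\le 1$.

\step{1}{The Dirichlet resolvent}
The Dirichlet heat kernel and its derivatives obey Gaussian bounds \cite[Chapter IV, \S16]{LSU}. So the first two estimates hold for the Dirichlet semigroup. Let $R_\mu=(\mu-\Delta_D)^{-1}$. It follows that there is an angle $\vartheta\in(\pi/2,\pi)$ such that
\begin{equation}\label{eq:res}
|\mu|\,\norm{R_\mu f}_p+|\mu|^{1/2}\norm{\grad R_\mu f}_p\le C\norm f_p,\qquad |\arg\mu|\le\vartheta,\quad|\mu|\ge1,\quad p=1,\infty.
\end{equation}
Here the first bound is the analyticity of the semigroup. The second follows by Laplace transform for $\mu>0$, and then from the resolvent identity.

\step{2}{The resolvent of $A$}
Let $e_\mu=1-\mu R_\mu1$, so that $\Delta e_\mu=\mu e_\mu$ and $e_\mu=1$ on $\del\Omega$. The function $g=(\mu+A)^{-1}f$ equals $R_\mu f$ plus a multiple of $e_\mu$, and the flux condition reads $\mu\int g=\int f$. Therefore
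\begin{equation}\label{eq:krein}
(\mu+A)^{-1}f=R_\mu f+\frac{\int fe_\mu}{\mu\int e_\mu}\,e_\mu .
\end{equation}
With $\eta=\exp(-|\mu|^{1/2}d)$ we have $e_\mu=\eta-R_\mu(\mu\eta-\Delta\eta)$. So \eqref{eq:res} gives
\[
\norm{\grad^ke_\mu}_\infty\le C|\mu|^{k/2},\qquad \norm{\grad^ke_\mu}_1\le C|\mu|^{(k-1)/2},\qquad k=0,1.
\]
Next, $\mu\int e_\mu=\int_{\del\Omega}\del_ne_\mu=\int|\grad e_\mu|^2+\mu\int|e_\mu|^2$. Since $\vartheta<\pi$, the trace inequality yields
\[
\Big|\mu\int e_\mu\Big|\ge c\int\big(|\grad e_\mu|^2+|\mu||e_\mu|^2\big)\ge c|\mu|^{1/2}\int_{\del\Omega}|e_\mu|^2\ge c|\mu|^{1/2}.
\]
By \eqref{eq:krein}, the bound \eqref{eq:res} holds also for $(\mu+A)^{-1}$. The usual contour integral now gives the estimates for $\grad P_s$ and $AP_s$, and analyticity on $C_*$. Smooth functions that are constant near $\del\Omega$ are dense in $C_*$, and they satisfy $\norm{P_sf-f}_\infty\le s\norm{\Delta f}_\infty$. This gives strong continuity.

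\step{3}{Second derivatives}
We argue as in \cite{SV}. Let $F=P_sf$ with $\norm f_\infty=1$. Then $\norm{\Delta F}_\infty\le Cs^{-1}$ and $\norm{\grad\Delta F}_\infty\le Cs^{-3/2}$, so $\norm{\Delta F}_{C^{1/2}}\le Cs^{-5/4}$. Since $F$ is constant on $\del\Omega$, the Schauder estimate \cite[Theorem 6.6]{GT} gives $\norm F_{C^{2,1/2}}\le Cs^{-5/4}$. By interpolation, $\norm F_{C^2}\le C\norm F_\infty^{1/5}\norm F_{C^{2,1/2}}^{4/5}\le C/s$.
\end{proof}

The natural distance for $A$ is $\min(|x-y|,d(x)+d(y))$, but its square does not lie in $D(A)$. The next lemma provides a substitute that does.

\begin{lemma}[A squared distance]\label{lem:gauge}
There is a symmetric function $m\in C^{1,1}(\bar\Omega\times\bar\Omega)$, comparable to $\min(|x-y|^2,d(x)^2+d(y)^2)$, with the following properties.
\begin{enumerate}[(a)]
\item $|\grad_xm|+|\grad_ym|\le C\sqrt m$.
\item For each $y$ we have $m(\cdot,y)\in C_*$ and $\norm{P_sm(\cdot,y)-m(\cdot,y)}_\infty\le Cs$.
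\item If $F\in C_*\cap C^\sigma(\bar\Omega)$ with $0<\sigma\le1$, then $|F(x)-F(y)|\le C\,|F|_\sigma\,m(x,y)^{\sigma/2}$. Here $|F|_\sigma$ is the H\"older (or Lipschitz) constant.
\item If $v\in C^1(\bar\Omega)$ is tangent to $\del\Omega$, then $|v(x)\cdot\grad_xm+v(y)\cdot\grad_ym|\le C\norm v_{C^1}\,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi$ smooth and nondecreasing, with $\psi(\xi)=\xi$ on $[0,1/4]$ and $\psi$ constant on $[1/2,\infty)$. For $(\zeta,a,b)\in\R^2\times\R\times\R$ put
\[
N(\zeta,a,b)=(a^2+b^2)\,\psi\Big(\frac{|\zeta|^2}{a^2+b^2}\Big),\qquad m(x,y)=N(x-y,d(x),d(y)).
\]
The function $N$ is nonnegative, homogeneous of degree two, and smooth away from the origin. So it has bounded second derivatives, and $|\grad N|\le C\sqrt N$. This gives (a).

If $x\in\del\Omega$ then $|x-y|\ge d(y)$, and if $y\in\del\Omega$ then $|x-y|\ge d(x)$ for all $x$. Hence $m(\cdot,y)=\psi(1)(d^2+d(y)^2)$ near $\del\Omega$. This function is constant on $\del\Omega$ and has zero normal derivative. So $m(\cdot,y)\in D(A)$ with uniformly bounded Laplacian, which gives (b).

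For (c), compare $F(x)$ with $F(y)$ either directly or through the boundary value of $F$.

The quantity in (d) equals
\[
\grad_\zeta N\cdot(v(x)-v(y))+\del_aN\,T_vd(x)+\del_bN\,T_vd(y).
\]
Where $\grad_\zeta N\neq0$ we have $|x-y|^2\le Cm$. Where $(\del_aN,\del_bN)\ne0$ we have $d(x)^2+d(y)^2\le Cm$. Finally $|T_vd|\le C\norm v_{C^1}d$, because $T_vd$ vanishes on $\del\Omega$.
\end{proof}

We collect the facts about $X_\sigma$ that we will use.

\begin{lemma}\label{lem:X}
Let $f\in L^\infty(\Omega)$ and $s>0$.
\begin{enumerate}[(a)]
\item For $0<\sigma<2$, $\norm{f-P_sf}_\infty+s\norm{\grad^2P_sf}_\infty\le Cs^{\sigma/2}[f]_\sigma$.
\item For $0<\sigma<1$, $\norm{\grad P_sf}_\infty\le Cs^{(\sigma-1)/2}[f]_\sigma$. Also $\norm{\grad P_sf}_\infty\le C\log(e+1/s)[f]_1$.
\item With $s_k=2^ks$,
\[
\norm{\grad P_sf}_\infty\le C\sum_{k\ge0}s_k^{-1/2}\norm{f-P_{s_k}f}_\infty,\qquad
\norm{AP_sf}_\infty\le C\sum_{k\ge0}s_k^{-1}\norm{f-P_{s_k}f}_\infty .
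\]
\item If $f\in C_*$ and $|f(x)-f(y)|\le\phi(m(x,y))$ with $\phi$ concave and nondecreasing, then $\norm{f-P_sf}_\infty\le\phi(Cs)$.
\item For $0<\sigma\le1$ and $f\in C_*$, $[f]_\sigma\le C|f|_\sigma$. Functions in $X_1$ belong to $C_*$ and have modulus $Cr\log(e+1/r)[f]_1$. For $0<\alpha<1$, $X_{1+\alpha}\subset C^{1,\alpha}(\bar\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply Proposition~\ref{prop:bern} to
\[
f-P_sf=\int_0^sAP_af\,da,\qquad \grad^kP_sf=\int_s^\infty\grad^kP_{a/2}\,AP_{a/2}f\,da .
\]
For (c), write $P_sf-\Pi f=\sum_kP_{s_k}(f-P_{s_k}f)$. For (d), Jensen's inequality and Lemma~\ref{lem:gauge}(b) give
\[
|f(x)-P_sf(x)|\le\phi\big((P_sm(\cdot,x))(x)\big)\le\phi(Cs).
\]
The first claim in (e) follows from (c), (d) and Lemma~\ref{lem:gauge}(c). For the others, split $f=P_sf+(f-P_sf)$ with $s=|x-y|^2$. Then use (a), (b), and the bound $\norm{\grad(f-P_sf)}_\infty\le\int_0^s\norm{\grad AP_af}_\infty\,da\le Cs^{\alpha/2}[f]_{1+\alpha}$.
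\end{proof}

\section{Littlewood-Paley decomposition of the velocity}\label{sec:LP}

Let $\V=\{\varphi\in H^1(Q):\varphi(\cdot,z)\in V\text{ for a.e. }z\}$, and let $\B(\Psi,\varphi)=\int_Q(\grad\Psi\cdot\grad\varphi+\lambda\del_z\Psi\,\del_z\varphi)$. Problem \eqref{eq:elliptic} means that $\Psi\in\V$ and
\begin{equation}\label{eq:weakell}
\B(\Psi,\varphi)=-\int_Q(q-\beta x_2)\varphi+\sum_i\int_\Omega\theta_i\,\varphi(\cdot,z_i)+\int_0^hj\,\varphi|_{\del\Omega}\,dz\qquad\forall\varphi\in\V.
\end{equation}
Under \eqref{eq:compat}, the Lax--Milgram lemma gives a solution, unique up to a constant. We will see that $\grad\Psi$ is continuous on $\bar Q$ when $\theta_i\in X_1$.

\begin{definition}\label{def:weak}
A \textbf{weak solution} is a triple $(q,\theta_0,\theta_1)$ in the class of Theorem~\ref{thm:main}, weakly continuous in time and satisfying \eqref{eq:compat}, such that for all $\varphi\in H^1(Q)$ and $\zeta\in V$,
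\[
\frac d{dt}\int_Qq\varphi=\int_Qq\,u\cdot\grad\varphi,\qquad
\frac d{dt}\int_\Omega\theta_i\zeta=\int_{\Omega\times\{z_i\}}(\theta_iu-\kappa_i\grad\Psi)\cdot\grad\zeta+\kappa_ij(z_i)\,\zeta|_{\del\Omega}.
\]
\end{definition}

We first remove the circulation. Let $\Psi^*=j(z)\chi(x)$, where $\Delta\chi=1/|\Omega|$ and $\chi=0$ on $\del\Omega$. Set
\[
q^*=\beta x_2+\Delta\Psi^*+\del_z(\lambda\del_z\Psi^*),\qquad \theta_i^*=\lambda\del_\nu\Psi^*|_{z=z_i},\qquad \tilde q=q-q^*,\qquad\tilde\theta_i=\theta_i-\theta_i^*.
\]
Then $q^*\in L^\infty(Q)$ and $\theta_i^*\in X_1$. The difference $\Psi-\Psi^*$ solves \eqref{eq:elliptic} with data $\tilde q,\tilde\theta_i$ and with $\beta=0$, $j=0$.

Let $p_s(z,z')$ be the Neumann heat kernel of $L=-\del_z\lambda\del_z$ on $(0,h)$. Its properties are listed in Lemma~\ref{lem:vertical}. For $\mu>0$, the operator $(\mu+L)^{-1}$ has kernel $\int_0^\infty e^{-s\mu}p_s\,ds$. Expanding in eigenfunctions of $A$, we find that, up to a function of $z$ alone,
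\begin{equation}\label{eq:rep}
\Psi=\Psi^*+\int_0^\infty(P_s-\Pi)F_s\,ds,\qquad F_s=\sum_ip_s(z,z_i)\tilde\theta_i-\int_0^hp_s(z,z')\tilde q(\cdot,z')\,dz'.
\end{equation}
The field $U_s:=\grad^\perp P_sF_s$ is the piece of the velocity at length scale $\sqrt s$. It is admissible at every height. For $0<r\le1$ we define the low-pass and high-pass parts
\begin{equation}\label{eq:split}
v_r=\grad^\perp\Psi^*+\int_{r^2}^\infty U_s\,ds,\qquad w_r=\int_0^{r^2}U_s\,ds,\qquad u=v_r+w_r.
\end{equation}

\begin{proposition}[Calibration]\label{prop:cal}
Let $M\ge1+\norm q_\infty+\norm\theta_\infty$. The following hold uniformly in $z\in[0,h]$ and $r\in(0,1]$.
\begin{enumerate}[(a)]
\item If $[\theta]_{3/4}\le\delta^{-3/4}$ with $\delta\le1$, then $u(\cdot,z)$ is calibrated with constant $CM$ above the scale $\delta$.
\item If $0<\sigma<1$ and $H=M+[\theta]_\sigma$, then $\norm{v_r}_{C^1(\bar\Omega)}\le CHr^{\sigma-1}$ and $\norm{w_r}_\infty\le CHr^\sigma$.
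\item If $H=M+[\theta]_1$, then $\norm{v_r}_{C^1(\bar Q)}\le CH\log(e/r)$ and $\norm{w_r}_\infty\le CHr\log(e/r)$. In particular $u$ is log-Lipschitz on $\bar Q$.
\end{enumerate}
The same bounds hold if $U_s$ is replaced by $\grad^\perp P_{s+\eps}F_s$ for any $\eps>0$.
\end{proposition}

\begin{proof}
The range $s\ge1$ and the term $\grad^\perp\Psi^*$ contribute at most $CM$ in $C^1(\bar Q)$. For $s\le1$, Proposition~\ref{prop:bern} and Lemma~\ref{lem:vertical} give
\begin{equation}\label{eq:Us}
\norm{\grad^kU_s}_\infty\le Cs^{-1/2}\norm{\grad^{k+1}P_s\tilde\theta}_\infty+CMs^{-(k+1)/2},\qquad k=0,1.
\end{equation}

In case (a), Proposition~\ref{prop:bern} and Lemma~\ref{lem:X} give
\[
\norm{U_s}_\infty+s^{1/2}\norm{\grad U_s}_\infty\le Cs^{-1}\min\big(M,(\sqrt s/\delta)^{3/4}\big)+CMs^{-1/2}.
\]
In case (b) the same quantity is at most $CHs^{\sigma/2-1}$. Integrating in $s$ proves both statements.

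In case (c) we get $\norm{U_s}_\infty\le CHs^{-1/2}\log(e/s)$ and $\norm{\grad U_s}_\infty\le CHs^{-1}$. Furthermore
\[
|\del_zU_s|\le CH\log(e/s)\sum_i|\del_zp_s(z,z_i)|+CMs^{-1}.
\]
By Lemma~\ref{lem:vertical}, its integral over $(r^2,1)$ is at most $CH\log(e/r)$. The modulus of $u$ follows by taking $r$ equal to the distance between the two points.

The last claim holds because $P_\eps$ increases neither $\norm\cdot_\infty$ nor $[\cdot]_\sigma$.
\end{proof}

We turn to the Ekman term. Set
\begin{equation}\label{eq:D}
\nu_i(s)=-\kappa_i\del_sp_s(z_i,z_i),\qquad \D_i=\int_0^1\nu_i(s)(1-P_s)\,ds .
\end{equation}
By Lemma~\ref{lem:vertical}, $cs^{-3/2}\le\nu_i(s)\le Cs^{-3/2}$ on $(0,1]$. So $\D_i$ is comparable to $A^{1/2}$ at high frequencies.

\begin{proposition}[The Ekman term]\label{prop:ekman}
We have $\kappa_i\Delta\Psi|_{z=z_i}=-\D_i\theta_i+f_i$ in $V'$, where the left side is understood as in Definition~\ref{def:weak} and $f_i$ is given by \eqref{eq:f} below. With $M$ as above,
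\[
|\Pi f_i|+[f_i]_0\le CM .
\]
If $\beta=0$, $j=0$ and $0<\alpha<1$, then $[f_i]_\alpha\le C([\theta]_\alpha+\sup_z[q(\cdot,z)]_\alpha)$. Finally, $[\D_ig]_0\le C[g]_1$ for $g\in X_1$.
\end{proposition}

\begin{proof}
Integration by parts in $s$ gives $\kappa_i\int_0^1p_s(z_i,z_i)AP_s\,ds=\D_i+\kappa_ip_1(z_i,z_i)(1-P_1)$. Hence \eqref{eq:rep} yields the identity, with
\begin{equation}\label{eq:f}
f_i=\frac{\kappa_ij(z_i)}{|\Omega|}+\D_i\theta_i^*+\kappa_i\int_0^\infty AP_sG_s\,ds-\kappa_i\mathcal R_i,\qquad G_s=\int_0^hp_s(z_i,z')\tilde q(\cdot,z')\,dz',
\end{equation}
\[
\mathcal R_i=p_1(z_i,z_i)(1-P_1)\tilde\theta_i+\int_1^\infty p_s(z_i,z_i)AP_s\tilde\theta_i\,ds+\int_0^\infty p_s(z_i,z_{1-i})AP_s\tilde\theta_{1-i}\,ds .
\]
The integrals converge in $V'$, and only the first term of \eqref{eq:f} has nonzero mean. The operators in $\mathcal R_i$ are bounded on $L^\infty$ and commute with $AP_a$. So $[\mathcal R_i]_\alpha\le C[\tilde\theta]_\alpha$ for $0\le\alpha<1$. Next,
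\[
\Big\lVert AP_a\int_0^\infty AP_sG_s\,ds\Big\rVert_\infty\le C\int_0^\infty(a+s)^{\alpha/2-2}[G_s]_\alpha\,ds\le Ca^{\alpha/2-1}\sup_z[\tilde q(\cdot,z)]_\alpha .
\]
Lastly,
\[
\norm{AP_a\D_ig}_\infty\le C\int_0^1s^{-3/2}\min(1,s/a)\,a^{-1/2}[g]_1\,ds\le Ca^{-1}[g]_1 .
\]
Since $[\cdot]_0\le C\norm\cdot_\infty$, all the claims follow.
\end{proof}

\section{Estimates for the linear surface equation}\label{sec:linear}

In this section and the next, $\D$ is either of the operators \eqref{eq:D} and $\nu$ is its density. We consider
\begin{equation}\label{eq:lin}
\del_t\theta+u\cdot\grad\theta+\D\theta+\eps A\theta=f,\qquad 0<\eps\le1.
\end{equation}
We assume that $u$ and $f$ are smooth on $\bar\Omega$, that $u$ is admissible and $f\in C_*$, and that both are constant in time on each of finitely many intervals $(t_k,t_{k+1}]$. All estimates will be independent of $\eps$ and of these qualitative assumptions.

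We have $\D=\varphi(A)$, where
\begin{equation}\label{eq:phi}
\varphi(\mu)=\int_0^1\nu(s)(1-e^{-s\mu})\,ds,\qquad c\min(\mu,\sqrt\mu)\le\varphi(\mu)\le C\min(\mu,\sqrt\mu).
\end{equation}
By Bochner subordination \cite[Chapter 5]{SSV}, there are probability measures $\pi_\tau$ on $[0,\infty)$ with Laplace transform $e^{-\tau(\varphi(\mu)+\eps\mu)}$. Thus
\begin{equation}\label{eq:sub}
e^{-\tau(\D+\eps A)}=\int P_a\,\pi_\tau(da).
\end{equation}

Let $D_*=\{g\in C_*\cap D(A):Ag\in C_*\}$. By Proposition~\ref{prop:bern}, $D_*\subset C^1(\bar\Omega)$ and
\[
\norm{\grad g}_\infty+\norm{\D g}_\infty\le C\sqrt s\,\norm{Ag}_\infty+Cs^{-1/2}\norm g_\infty\qquad\forall s>0 .
\]
Also $T_ug$ vanishes on $\del\Omega$. So $T_u+\D$ is a perturbation of $\eps A$ with relative bound zero on $C_*$, and likewise on $L^2$. The sum therefore generates an analytic semigroup on both spaces \cite[Chapter 3]{Pa}. For data in $D_*$, equation \eqref{eq:lin} has a unique solution in $C([0,T];D_*)$, and it is piecewise $C^1$ in time with values in $C_*$. These are the solutions that we consider.

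Let $S(t,t')$ be the propagator for $f=0$. By \eqref{eq:sub} and the Trotter product formula, it is a contraction on every $L^p$. Its adjoint is a propagator of the same kind, with reversed time and drift.

The first estimate bounds the effect of a rough force, whatever the drift. It is based on the argument of Nash \cite{Na}.

\begin{proposition}[Rough forcing]\label{prop:force}
For $0<\tau\le1$,
\[
\Big\lVert\int_{t-\tau}^tS(t,t')f(t')\,dt'\Big\rVert_\infty\le C\tau\log(e/\tau)\sup_{t'}\big(|\Pi f(t')|+[f(t')]_0\big).
\]
\end{proposition}

\begin{proof}
Take $\rho_0\in D(A)$ with $\norm{\rho_0}_1\le1$, and let $\rho(a)=S(t,t-a)^*\rho_0$. Put $y=\norm\rho_2^2$ and $E=\pair{\D\rho,\rho}$. Then $\norm\rho_1\le1$ and $y'\le-2E$. For $s\le1$, \eqref{eq:phi} and \eqref{eq:ultra} give
\[
y=\pair{(1-P_s)\rho,\rho}+\norm{P_{s/2}\rho}_2^2\le C\sqrt s\,E+Cs^{-2}.
\]
Choosing $s=(1+E)^{-2/5}$, we get $y'\le2-cy^{5/4}$. Hence, for $a\le1$,
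\begin{equation}\label{eq:nash}
y(a)\le Ca^{-4},\qquad\int_{a/2}^aE\le Ca^{-4}.
\end{equation}

By the spectral theorem, $f-\Pi f=4\int_0^\infty sA^2P_{2s}f\,ds$. Therefore
\[
|\pair{f,\rho}|\le|\Pi f|+4[f]_0\int_0^\infty\norm{AP_s\rho}_1\,ds .
\]
We have $\norm{AP_s\rho}_1\le Cs^{-1}e^{-cs}$. For $s\le1$ we also have $\norm{AP_s\rho}_1\le C\norm{AP_s\rho}_2\le Cs^{-3/4}E^{1/2}$. So the last integral is at most $C\log(e+E)$. By \eqref{eq:nash} and Jensen's inequality on each interval $(2^{-k-1}\tau,2^{-k}\tau)$,
\[
\int_0^\tau\log(e+E)\,da\le C\tau\log(e/\tau).
\]
The result follows by duality.
\end{proof}

Next we commute the drift with the semigroup. The low-pass part is handled by an identity used by Ambrosio and Trevisan \cite{AT}.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $0<\sigma<1$, $g\in D_*$ and $s>0$. If $v,w\in C^1(\bar\Omega)$ are admissible, then
\begin{align*}
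\norm{[T_v,AP_s]g}_\infty&\le C\norm{\grad v}_\infty\,s^{\sigma/2-1}[g]_\sigma,\\
\norm{[T_w,AP_s]g}_\infty&\le C\norm w_\infty\,s^{(\sigma-3)/2}[g]_\sigma .
\end{align*}
\end{lemma}

\begin{proof}
Let $F,G\in D(A)$ be smooth. Then $T_vF$ and $T_vG$ vanish on $\del\Omega$, and $\int T_v(\grad F\cdot\grad G)=0$. Hence
\[
\pair{AF,T_vG}+\pair{T_vF,AG}=\int\grad F\cdot(\grad v+\grad v^T)\grad G=:\mathcal S(F,G).
\]
Fix a smooth $\zeta$ with $\norm\zeta_1\le1$. Since $T_v$ is skew-symmetric, the derivative of $\pair{T_vP_ag,P_{s-a}\zeta}$ with respect to $a$ is $\mathcal S(P_ag,P_{s-a}\zeta)$. Thus
\[
\pair{[T_v,P_s]g,\zeta}=s\int_0^1\mathcal S\big(P_{s\xi}g,P_{s(1-\xi)}\zeta\big)\,d\xi .
\]
Differentiate this in $s$, and use
\[
\norm{\grad P_ag}_\infty+a\norm{\grad AP_ag}_\infty\le Ca^{(\sigma-1)/2}[g]_\sigma,\qquad
\norm{\grad P_b\zeta}_1+b\norm{\grad AP_b\zeta}_1\le Cb^{-1/2}.
\]
The weight $\xi^{(\sigma-1)/2}(1-\xi)^{-1/2}$ is integrable, so we obtain the first estimate.

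For the second estimate we bound the two terms separately. The bound for $T_wAP_sg$ is immediate. For the other term, write
\[
\pair{AP_sT_wg,\zeta}=\pair{T_wP_sg,AP_s\zeta}-\pair{g-P_sg,T_wAP_s\zeta}
\]
and apply Proposition~\ref{prop:bern} and Lemma~\ref{lem:X}.
\end{proof}

\begin{proposition}[Small scales]\label{prop:schauder}
Let $0<\sigma<1$, $0\le\alpha<1$ and $T>0$. There is a constant $C_T$ such that the following holds.

Let $\theta$ solve \eqref{eq:lin} on $[0,t]$ with $t\le T$. Suppose that, at each time and for each $r\in(0,1]$, $u=v+w$ with $v,w$ admissible, $\norm v_{C^1}\le Hr^{\sigma-1}$ and $\norm w_\infty\le Hr^\sigma$. Then for all $s>0$,
\[
s\norm{AP_s\theta(t)}_\infty\le C_T\,s^{(1+\alpha)/2}\Big([\theta(0)]_{1+\alpha}+\sup_{[0,t]}[f]_\alpha\Big)+C_T\,s^\sigma H\sup_{[0,t]}[\theta]_\sigma .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:comm}, splitting $u$ at $r=\sqrt b$ if $b\le1$, and taking $v=0$ and $w=u$ if $b>1$. This gives
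\[
\norm{[T_u,AP_b]\theta}_\infty\le CH[\theta]_\sigma\,b^{\sigma-3/2}\qquad\forall b>0 .
\]
Let $g(t')=AP_se^{-(t-t')(\D+\eps A)}\theta(t')$. By \eqref{eq:lin} and \eqref{eq:sub},
\[
(\del_{t'}+T_u)g=\int\big([T_u,AP_{s+a}]\theta+AP_{s+a}f\big)\,\pi_{t-t'}(da).
\]
This is a pure transport equation, so we may integrate it along the flow of $u$. For $k>1/2$, \eqref{eq:phi} gives
\[
\int_0^T\!\!\int(s+a)^{-k}\pi_\tau(da)\,d\tau\le\frac1{\Gamma(k)}\int_0^\infty\mu^{k-1}e^{-s\mu}\min\Big(T,\frac1{\varphi(\mu)}\Big)d\mu\le C_T\,s^{1/2-k}.
\]
Use this with $k=3/2-\sigma$ for the commutator and with $k=1-\alpha/2$ for the force. Since $g(t)=AP_s\theta(t)$ and $\norm{g(0)}_\infty\le\norm{AP_s\theta(0)}_\infty$, the result follows.
\end{proof}

\section{A Decrease in Oscillation}\label{sec:osc}

We now show that a calibrated drift cannot prevent the oscillation from decreasing. The gain is only a small power of a logarithm, but this will be enough.

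\begin{proposition}[Oscillation lemma]\label{prop:osc}
There is $\tau_*\in(0,1)$, and for each $B\ge1$ there is $\gamma\in(0,1]$, such that the following holds.

Let $\eps\le\delta\le\tau\le\tau_*$. Let $g$ solve \eqref{eq:lin} with $f=0$ on $[t_1-\tau,t_1]$. Suppose that $u$ is calibrated with constant $B$ above the scale $\delta$ at each time. Then for all $s>0$,
\[
s\norm{AP_sg(t_1)}_\infty\le C\,\norm{g(t_1-\tau)}_\infty\,\frac{1+\log_+(\sqrt s/\delta)}{(1+\log(\tau/\delta))^{\gamma}} .
\]
\end{proposition}

\begin{proof}
For $\rho\ge\delta$, let $\ell(\rho)=1+\log(\rho/\delta)$ and $\omega(\rho)=\ell(\rho)^\gamma$. The function $\omega$ is increasing and concave as a function of $\rho^2$, and
\begin{equation}\label{eq:slow}
\omega(\xi\rho)\le(1+\log\xi)\,\omega(\rho),\qquad\xi\ge1 .
\end{equation}
Below, $C$, $c$ and $K$ do not depend on $\gamma$ or $B$. By linearity we may assume that $\norm{g(t_1-\tau)}_\infty=\omega(\tau)/3$. We claim that
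\begin{equation}\label{eq:barrier}
g(t,x)-g(t,y)<\omega(\rho),\qquad\rho=\big(m(x,y)+a(t)^2\big)^{1/2},\qquad a(t)=\delta+t_1-t,
\end{equation}
for all $x,y\in\bar\Omega$ and $t\in[t_1-\tau,t_1]$. Given the claim, Lemma~\ref{lem:X}(d) yields
\[
\norm{g(t_1)-P_sg(t_1)}_\infty\le\omega\big((Cs+\delta^2)^{1/2}\big)\le C\big(1+\log_+(\sqrt s/\delta)\big),
\]
and Lemma~\ref{lem:X}(c) finishes the proof.

Since $\norm{g(t)}_\infty\le\omega(\tau)/3$, inequality \eqref{eq:barrier} holds whenever $\rho\ge\tau$. In particular it holds at the initial time. Suppose that equality first occurs at $(t,x,y)$. Then $\delta\le\rho<\tau$. From now on $\rho,\ell,\omega$ denote the values at this point, and
\[
b:=\frac{\omega'(\rho)}{2\rho}=\frac{\gamma\,\omega}{2\ell\rho^2},\qquad Z(s):=\big(g-P_sg\big)(x)-\big(g-P_sg\big)(y).
\]

\step{1}{Small jumps}
By concavity in $\rho^2$, for all $x',y'\in\bar\Omega$,
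\begin{equation}\label{eq:touch}
g(x')-g(x)\le b\big(m(x',y)-m(x,y)\big),\qquad g(y)-g(y')\le b\big(m(x,y')-m(x,y)\big).
\end{equation}
Apply $P_s$ in the primed variables, and evaluate at $x$ and $y$ respectively. Lemma~\ref{lem:gauge}(b) gives
\begin{equation}\label{eq:small}
Z(s)\ge-Cbs\qquad\forall s>0 .
\end{equation}
Dividing by $s$ and letting $s\to0$, we also get $Ag(x)-Ag(y)\ge-Cb$.

\step{2}{Large jumps}
At time $t$, \eqref{eq:barrier} holds with $\le$ for all pairs of points. Let $s\ge\rho^2$, so that $s\ge a(t)^2$. By Lemma~\ref{lem:X}(d) and \eqref{eq:slow},
\[
\norm{g-P_sg}_\infty\le C\omega\,(\sqrt s/\rho)^{1/2}.
\]
By Lemma~\ref{lem:X}(c), $\norm{\grad P_sg}_\infty\le Cs^{-1/2}\omega\,(\sqrt s/\rho)^{1/2}$. Then Lemma~\ref{lem:gauge}(c) gives
\[
|P_sg(x)-P_sg(y)|\le C\omega\,(\rho/\sqrt s)^{1/2}.
\]
Since $g(x)-g(y)=\omega$, there is a constant $K\ge1$ such that $Z(s)\ge\omega/2$ for all $s\ge K\rho^2$. Take $\tau_*=(2K)^{-1/2}$, so that $2K\rho^2\le1$. Together with \eqref{eq:small}, this yields
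\begin{equation}\label{eq:gain}
\D g(x)-\D g(y)=\int_0^1\nu Z\,ds\ge c\omega\int_{K\rho^2}^{2K\rho^2}\frac{ds}{s^{3/2}}-Cb\int_0^{K\rho^2}\frac{ds}{s^{1/2}}\ge\frac{c\,\omega}\rho-Cb\rho .
\end{equation}

\step{3}{The drift}
If $x\in\Omega$, then \eqref{eq:touch} gives $\grad g(x)=b\grad_xm$. If $x\in\del\Omega$, then $T_ug(x)$ and $u(x)\cdot\grad_xm$ both vanish. The same holds at $y$, with the opposite sign. So in all cases
\[
T_ug(x)-T_ug(y)=b\big(u(x)\cdot\grad_xm+u(y)\cdot\grad_ym\big).
\]
Split $u=v+w$ at the scale $r=\rho$. Apply Lemma~\ref{lem:gauge}(d) to $v$ and Lemma~\ref{lem:gauge}(a) to $w$. We find
\begin{equation}\label{eq:drift}
|T_ug(x)-T_ug(y)|\le Cb\Big(\frac B\rho\,m+B\ell\sqrt m\Big)\le CBb\ell\rho .
\end{equation}

\step{4}{Conclusion}
As $t$ is the first contact time, the left derivative in time of $g(x)-g(y)$ is at least that of the barrier, which is $-2ab\ge-2b\rho$. Combine this with \eqref{eq:lin}, Step 1, \eqref{eq:gain}, \eqref{eq:drift} and $\eps\le\rho$. We obtain
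\[
\frac{c\,\omega}\rho\le CBb\ell\rho=\frac{CB\gamma}2\,\frac\omega\rho .
\]
This is false when $\gamma$ is a sufficiently small multiple of $1/B$. The claim follows.
\end{proof}

\section{H\"older Continuity}\label{sec:holder}

We approximate the system by freezing its coefficients on short time intervals. Fix $T>0$ and $\eps\in(0,1]$, and let $t_k=k\eps$. Start from $q^\eps(0)=q\init$ and $\theta_i^\eps(0)=P_\eps\theta_i\init\in D_*$. Given $(q^\eps,\theta^\eps)$ at time $t_k$, form $F_s$ and $f_i$ by \eqref{eq:rep} and \eqref{eq:f}. On $(t_k,t_{k+1}]$ set
\[
u^\eps=\grad^\perp\Psi^*+\int_0^\infty\grad^\perp P_{s+\eps}F_s\,ds,\qquad f_i^\eps=P_\eps f_i,
\]
and solve the linear equations
\begin{equation}\label{eq:approx}
\del_tq^\eps+u^\eps\cdot\grad q^\eps=0,\qquad
\del_t\theta_i^\eps+u^\eps(\cdot,z_i)\cdot\grad\theta_i^\eps+\D_i\theta_i^\eps+\eps A\theta_i^\eps=f_i^\eps .
\end{equation}
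The field $u^\eps$ is smooth and admissible at each height, and $f_i^\eps\in C_*$ is smooth. So the scheme is defined on $[0,T]$, and the results of Sections~\ref{sec:linear} and \ref{sec:osc} apply to it.

\begin{proposition}[Uniform bounds]\label{prop:apriori}
There are $\delta>0$ and $C_1$, depending only on $T$, the parameters and the norms of the data, such that for all $\eps\le\delta$,
\[
\sup_{[0,T]}\big(\norm{q^\eps}_\infty+\norm{\theta^\eps}_\infty+[\theta^\eps]_1\big)\le C_1 .
\]
\end{proposition}

\begin{proof}
We drop the superscript $\eps$ and put $\sigma=3/4$. The constants $C_1,C_2,C_3$ have the dependence stated above. They do not depend on $\eps$, and $C_2,C_3$ do not depend on $\delta$.

\step{1}{The bound in $L^\infty$}
The norm $\norm{q(t)}_\infty$ is conserved. Let $M(t)=1+\norm{q\init}_\infty+\sup_{[0,t]}\norm\theta_\infty$. By Duhamel's formula and Propositions~\ref{prop:ekman} and \ref{prop:force},
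\[
M(t+\tau)\le M(t)+C\tau\log(e/\tau)\,M(t+\tau).
\]
For a fixed small $\tau$ this gives $M(t+\tau)\le2M(t)$. Hence $M(T)\le M$, where $M$ depends only on $T$, the parameters and the norms of the data. Consequently $|\Pi f_i|+[f_i]_0\le CM$ on $[0,T]$.

It is convenient to extend the second equation of \eqref{eq:approx} to $t\in[-1,0]$, by setting
\[
u=0,\qquad\theta_i=P_\eps\theta_i\init,\qquad f_i=(\D_i+\eps A)P_\eps\theta_i\init .
\]
On this interval $\Pi f_i=0$ and $[f_i]_0\le C[\theta\init]_1$.

\step{2}{The first time}
The function $t\mapsto[\theta(t)]_\sigma$ is continuous, since $\theta_i\in C([0,T];D_*)$. Take $\delta$ so small that $\delta^{-\sigma}$ exceeds both $M$ and the bound $C(\norm{\theta\init}_\infty+[\theta\init]_1)$ for $[\theta(0)]_\sigma$. Suppose that there is a first time $t_*\le T$ at which $[\theta(t_*)]_\sigma=\delta^{-\sigma}$. For $s>0$ put $\xi=\sqrt s/\delta$ and
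\[
Y(\xi)=\xi^{-\sigma}\,s\,\norm{AP_s\theta(t_*)}_\infty .
\]
Then $\sup_\xi Y=1$. We show that this is impossible if $\delta$ is small.

\step{3}{Scales well below $\delta$}
By Proposition~\ref{prop:cal}(b), we may apply Proposition~\ref{prop:schauder} on $[0,t_*]$ with $\alpha=0$ and $H=C\delta^{-\sigma}$. This gives
\[
s\norm{AP_s\theta(t_*)}_\infty\le C_2(\delta\xi+\xi^{2\sigma}),\qquad\text{that is,}\qquad Y(\xi)\le C_2(\delta\xi^{1-\sigma}+\xi^\sigma).
\]
So there is $\xi_0\in(0,1)$, independent of $\delta\le1$, such that $Y\le1/2$ on $(0,\xi_0]$.

\step{4}{The remaining scales}
By Proposition~\ref{prop:cal}(a), up to time $t_*$ the velocity on each lid is calibrated above the scale $\delta$ with constant $B=CM$. Let $\gamma$ be the exponent given by Proposition~\ref{prop:osc}. It does not depend on $\delta$. Assume that $\tau:=\sqrt\delta\le\tau_*$, and write
\[
\theta_i(t_*)=S(t_*,t_*-\tau)\,\theta_i(t_*-\tau)+\int_{t_*-\tau}^{t_*}S(t_*,t')f_i(t')\,dt' .
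\]
Apply Proposition~\ref{prop:osc} to the first term and Proposition~\ref{prop:force} to the second. We obtain
\[
Y(\xi)\le C_3\,\xi^{-\sigma}(1+\log_+\xi)\Big(\big(\log(e/\delta)\big)^{-\gamma}+\sqrt\delta\,\log(e/\delta)\Big).
\]
The factor $\xi^{-\sigma}(1+\log_+\xi)$ is bounded on $[\xi_0,\infty)$. So $Y\le1/2$ there too, once $\delta$ is small. This is a contradiction.

\step{5}{The bound in $X_1$}
With $\delta$ now fixed, we have $[\theta]_{3/4}\le\delta^{-3/4}$ on $[0,T]$. Proposition~\ref{prop:schauder} gives $s\norm{AP_s\theta}_\infty\le C_1(s^{1/2}+s^{3/4})$, which is enough for $s\le1$. For $s\ge1$, Step 1 is enough.
\end{proof}

\section{Existence and uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The moduli of continuity of $u$ and $\theta_i$ follow from the bound in $X_1$, by Proposition~\ref{prop:cal}(c) and Lemma~\ref{lem:X}(e). We prove existence and then uniqueness.

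\step{1}{Existence}
By Propositions~\ref{prop:apriori} and \ref{prop:cal}(c), the functions $\theta^\eps_i$ and $u^\eps$ are bounded and log-Lipschitz in space, uniformly in $\eps$ and $t$. By \eqref{eq:approx}, $\del_t\theta_i^\eps$ is bounded in $D(A)'$ and $\del_tq^\eps$ is bounded in $H^1(Q)'$. By the Arzel\`a--Ascoli theorem, along a subsequence $\theta_i^\eps\to\theta_i$ uniformly on $[0,T]\times\bar\Omega$, and $q^\eps(t)\to q(t)$ weak-$*$ in $L^\infty(Q)$, uniformly in $t$. The limit obeys the bounds of Proposition~\ref{prop:apriori} and takes the initial data.

Formulas \eqref{eq:rep} and \eqref{eq:f} are affine in $(q,\theta)$ and continuous for these convergences. So, for each $t$, the fields $u^\eps(t)$ converge weakly, hence uniformly on $\bar Q$, to the velocity $u(t)$ that \eqref{eq:split} assigns to $(q(t),\theta(t))$. Likewise $f_i^\eps(t)\to f_i(t)$ weakly in $V'$. We can therefore pass to the limit in \eqref{eq:approx}, tested against $\varphi\in H^1(Q)$ and $\zeta\in D(A)$. By density, the limiting surface equation holds for all $\zeta\in V$.

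Taking $\varphi=1$ and $\zeta=1$ shows that $\int_Qq$ is constant and that $\frac d{dt}\int\theta_i=\kappa_ij(z_i)$. So \eqref{eq:compat} persists and $\Psi$ is well defined. By Proposition~\ref{prop:ekman}, the limit is a weak solution.

\step{2}{The energy of a difference}
Let $(q,\theta,\Psi,u)$ and $(q',\theta',\Psi',u')$ be two weak solutions with the same data. Constants may now depend on both. Let $\Phi=\Psi-\Psi'$, normalized to have mean zero, and let $E=\B(\Phi,\Phi)$. By \eqref{eq:weakell},
\begin{equation}\label{eq:diff}
\B(\Phi,\varphi)=\mathcal L(\varphi):=-\int_Q(q-q')\varphi+\sum_i\int_{\Omega\times\{z_i\}}(\theta_i-\theta_i')\varphi\qquad\forall\varphi\in\V .
\end{equation}
The map from $L^2$ data to $\Phi\in H^1(Q)$ is compact. So $E$ is continuous in time, and $E(0)=0$.

Let $\mathcal Y$ be the Hilbert space of those $\varphi\in\V$ whose traces on the lids lie in $V$. By Proposition~\ref{prop:cal}, $\grad\Phi$ is continuous on $\bar Q$ and uniformly bounded, so $\Phi\in L^\infty(0,T;\mathcal Y)$. By Definition~\ref{def:weak}, $\del_t\mathcal L\in L^\infty(0,T;\mathcal Y')$. Mollifying in time, we conclude that $\frac12E'=(\del_t\mathcal L)(\Phi)$.

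Write $qu-q'u'=(q-q')u+q'(u-u')$, and similarly on the lids. Since $(u-u')\cdot\grad\Phi=0$, we obtain
\[
\tfrac12E'+\sum_i\kappa_i\int_{\Omega\times\{z_i\}}|\grad\Phi|^2=\mathcal L(T_u\Phi).
\]

\step{3}{Uniqueness}
We follow Yudovich \cite{Yu}, using the splitting $u=v_r+w_r$ in place of $L^p$ estimates. All the other factors in $\mathcal L(T_{w_r}\Phi)$ are bounded, so
\[
|\mathcal L(T_{w_r}\Phi)|\le Cr\log(e/r).
\]
By Lemma~\ref{lem:H2}, $\grad\Phi\in H^1(Q)$. Hence $T_{v_r}\Phi$ lies in $H^1(Q)$ and vanishes on the wall, and \eqref{eq:diff} gives $\mathcal L(T_{v_r}\Phi)=\B(\Phi,T_{v_r}\Phi)$. The terms of this expression with no derivative on $v_r$ add up to
\[
\frac12\int_QT_{v_r}\big(|\grad\Phi|^2+\lambda|\del_z\Phi|^2\big)=0 .
\]
The remaining terms are at most $C\norm{v_r}_{C^1(\bar Q)}E$. By Proposition~\ref{prop:cal}(c),
\[
E'\le C\log(e/r)\,(E+r),\qquad\text{and so}\qquad E(t)\le r\,(e/r)^{Ct}.
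\]
Letting $r\to0$ gives $E=0$ for $t<1/C$. Repeating the argument gives $E=0$ on $[0,T]$. By \eqref{eq:diff}, the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
It is enough to prove the bounds for \eqref{eq:approx}, uniformly in $\eps$. Here $\Psi^*$, $q^*$ and $\theta_i^*$ vanish.

The flows of $u^\eps$ preserve $\del\Omega$, and $u^\eps$ is uniformly log-Lipschitz. So $q^\eps(t,\cdot,z)$ stays in $C_*$ and is bounded in $C^{\alpha'}(\bar\Omega)$, for some $\alpha'\in(0,\alpha]$ depending on $T$ and the data. By Lemma~\ref{lem:X}(e) and Proposition~\ref{prop:ekman}, $[f_i^\eps]_{\alpha'}$ is bounded. Proposition~\ref{prop:schauder}, with $\sigma=(1+\alpha')/2$, then bounds $[\theta^\eps]_{1+\alpha'}$.

By Lemma~\ref{lem:X}(a), we now have $\norm{\grad U_s}_\infty\le Cs^{\alpha'/2-1}$ for $s\le1$, which is integrable. Thus $\grad u^\eps$ is bounded, and $q^\eps(t,\cdot,z)$ is bounded in $C^\alpha(\bar\Omega)$. Repeating the argument with $\alpha'=\alpha$ bounds $\theta^\eps_i$ in $X_{1+\alpha}\subset C^{1,\alpha}(\bar\Omega)$.
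\end{proof}

\appendix
\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:vertical}
The Neumann heat kernel of $L=-\del_z\lambda\del_z$ is nonnegative and satisfies $\int_0^hp_s(z,z')\,dz'=1$. The functions $p_s$ and $\del_zp_s$ are uniformly bounded for $s\ge1$. For $0<s\le1$,
\begin{equation}\label{eq:gauss}
p_s+s^{1/2}|\del_zp_s|+s|\del_sp_s|\le Cs^{-1/2}e^{-c|z-z'|^2/s}.
\end{equation}
Moreover, $\int_0^1|\del_zp_s(z,z_i)|\,ds\le C$, and $cs^{-3/2}\le-\del_sp_s(z_i,z_i)\le Cs^{-3/2}$ for $s\le1$.
\end{lemma}

\begin{proof}
The Gaussian bounds for $p_s$ and $\del_sp_s$ are classical \cite[Chapter 6]{Ou}, and the bounds for $s\ge1$ follow from the eigenfunction expansion. The equation and the Neumann condition give
\[
\lambda\del_zp_s(z,z')=\int_0^z\del_sp_s(\cdot,z')=-\int_z^h\del_sp_s(\cdot,z').
\]
Choosing the interval that does not contain $z'$ gives \eqref{eq:gauss} for $\del_zp_s$. When $z'=z_i$, the other interval gives $|\del_zp_s(z,z_i)|\le C|z-z_i|s^{-3/2}$. Using this bound for $s\ge|z-z_i|^2$ and \eqref{eq:gauss} for smaller $s$, we get the integral bound.

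By \eqref{eq:gauss}, half of the mass of $p_s(z_i,\cdot)$ lies within distance $C\sqrt s$ of $z_i$. Hence $p_{2s}(z_i,z_i)=\int p_s(z_i,\cdot)^2\ge cs^{-1/2}$. The eigenfunction expansion shows that $n(s)=-\del_sp_s(z_i,z_i)$ is positive and nonincreasing. For a large constant $K$ and $s\le1/K$,
\[
Ks\,n(s)\ge p_s(z_i,z_i)-p_{Ks}(z_i,z_i)\ge cs^{-1/2}.
\]
For $1/K\le s\le1$ we use $n(s)\ge n(1)>0$.
\end{proof}

\begin{lemma}\label{lem:H2}
If $\Psi$ solves \eqref{eq:elliptic} with $\beta=0$, $j=0$, $q\in L^2(Q)$ and $\theta_i\in X_1$, then $\grad\Psi\in H^1(Q)$.
\end{lemma}

\begin{proof}
Let $\psi(z)$, $\hat q(z)$ and $\hat\theta_i$ be the coefficients of $\Psi$, $q$ and $\theta_i$ along a normalized eigenfunction of $A$ with eigenvalue $\mu>0$. Then $(\mu+L)\psi=-\hat q$ and $\lambda\del_\nu\psi(z_i)=\hat\theta_i$. Multiply by $\mu\psi$ and use
\[
|\psi(z_i)|^2\le C\mu^{-1/2}\big(\mu\norm\psi_2^2+\norm{\psi'}_2^2\big).
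\]
This gives
\[
\mu^2\norm\psi_2^2+\mu\norm{\psi'}_2^2\le C\Big(\norm{\hat q}_2^2+\mu^{1/2}\sum_i|\hat\theta_i|^2\Big).
\]
Since $\norm{AP_s\theta_i}_2\le Cs^{-1/2}$, we have $A^{1/4}\theta_i\in L^2(\Omega)$. So the right side is summable over the eigenfunctions. Thus $A\Psi$ and $\grad\del_z\Psi$ lie in $L^2(Q)$. Elliptic regularity in $x$ gives $\grad^2\Psi\in L^2(Q)$.
\end{proof}

\end{document}
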